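\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HUR}{HUR}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Deformation classes of real Galois coverings]
{Deformation classes of real Galois coverings with many branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to deformation the real Galois coverings of a real
algebraic curve, for an arbitrary finite group and arbitrary branching
over the real points, provided that there are sufficiently many non-real
branch points. The number required depends only on the group. When all
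local monodromies occur, the coverings with given local data form
$|\Br X_{\C}|$ classes over a dividing curve and
$|\Br X/\operatorname{im}\Br\R|$ classes over a non-dividing one, where
$X$ is a smooth projective real model of a linear quotient $V/G$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a finite group, $\ep:E\to\{\pm1\}$ an epimorphism, and
$G=\ker\ep$. The formula
$$e*g=e\,g^{\ep(e)}e^{-1}$$
defines an action of $E$ on the set $G$. We fix a $*$-invariant subset
$O\subset G\setminus\{1\}$ which generates $G$.

Let $F$ be a real curve, that is, a compact connected Riemann surface
with an antiholomorphic involution $\sigma$, and let $F(\R)$ be the fixed
set of $\sigma$. An {\it $E$-covering} of $F$ is a connected branched
Galois covering $f:Y\to F$ with group $G$, together with an extension of
the action of $G$ on $Y$ to an action of $E$ in which the elements of
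$E\setminus G$ cover $\sigma$. For $E=G\times\{\pm1\}$ these are the
$G$-coverings defined over $\R$. For $F(\R)=\emptyset$ they are branched
coverings of the non-orientable surface $F/\sigma$.

The curve $F$ is {\it dividing} if $F\setminus F(\R)$ is disconnected. In
this case we choose one of its two halves $F_+$ and put $D=G$. Otherwise
we put $D=E$. Let $C_1,\dots,C_m$ be the orbits of $D$ in $O$. We consider
the $E$-coverings whose local monodromies at the non-real branch points
lie in $O$. They have two evident deformation invariants.
\begin{itemize}
\item[($i$)] The {\it real type} $\rho$ is the germ of the covering along
$F(\R)$, up to $E$-equivariant isomorphisms and $\sigma$-equivariant
isotopies of $F$. It records the real branch points, on which we impose no
condition.
\item[($ii$)] The {\it type} is $\tau=(\tau_1,\dots,\tau_m)$, where
$\tau_i$ is the number of pairs of conjugate branch points with local
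monodromy in $C_i$. If $F$ is dividing, the monodromy is taken in $F_+$.
\end{itemize}
We call a covering {\it full} if the preimage of each component of
$F\setminus F(\R)$ is connected. This is automatic if $O=G\setminus\{1\}$
and all $\tau_i$ are positive, because a proper subgroup of $G$ misses some
conjugacy class. The full $E$-coverings with given $\rho$ and $\tau$ form a
{\it real Hurwitz space} $\HUR_{E,O}(F,\rho,\tau)$. Two of them lie in the
same connected component if and only if an equivariant isotopy of $F$
carries one to a covering isomorphic to the other. The problem is to
determine these components.

Over $\C$, the components of Hurwitz spaces with many branch points are
described by the theorem of Conway and Parker (see \cite{FV}, \cite{W}),
which Kulikov and Kharlamov \cite{KK} extended to arbitrary base curves.
Related results on orientation-preserving actions are in \cite{DT},
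\cite{CLP}, \cite{S}. Bogomolov and Kulikov \cite{BK} showed that for
$O=G\setminus\{1\}$ the number of components is the order of the
unramified Brauer group of $\C(V)^G$, where $V$ is a faithful
representation. Over $\R$, there is a criterion for a covering to be real
\cite{DF}, and there are classifications for real meromorphic functions
\cite{N}, for generic real rational functions \cite{NSV}, for simply
branched coverings of non-orientable surfaces \cite{GK}, and for cyclic
actions (see \cite{Co}, \cite{Du}). We know of no earlier result for a
general finite group.

Let $\Z_\ep$ be the group $\Z$ on which $D$ acts through $\ep$. If $c\in G$
and $d\in D$ satisfy $d*c=c$, then $x\mapsto c$, $y\mapsto d$ defines a
homomorphism
$$\langle x,y\mid yxy^{-1}=x^{\ep(d)}\rangle\longrightarrow D$$
from the fundamental group of a torus or a Klein bottle. Let
$t(c,d)\in H_2(D,\Z_\ep)$ be the image of the fundamental class. It maps
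to zero in $H_2(D/G,\Z_\ep)$, since there the homomorphism factors through
$\Z$. Put
$$A(D,O)=\ker\bigl[H_2(D,\Z_\ep)\to H_2(D/G,\Z_\ep)\bigr]\big/K_O,$$
where $K_O$ is generated by the classes $t(c,d)$ with $c\in O$. The
symmetries of a real type $\rho$ define a subgroup $A_\rho\subset A(D,O)$,
generated by sums of classes of tori (see Section \ref{sec2}). It is
trivial if $F(\R)=\emptyset$ or $O=G\setminus\{1\}$.

We say that $\tau$ is {\it $T$-large} if all $\tau_i$ are positive and the
orbits $C_i$ with $\tau_i\geq T$ generate $G$. Our main result is

\begin{thm}\label{main}
There is a constant $T$, depending only on $E$, with the following
property. For every real curve $F$, every real type $\rho$ and every
$T$-large type $\tau$, the set of connected components of
$\HUR_{E,O}(F,\rho,\tau)$ is either empty or a principal homogeneous space
under $A(D,O)/A_\rho$.
\end{thm}

In particular, $T$ depends neither on the genus of $F$ nor on the number
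of real branch points. We do not compute $T$, and the theorem says nothing
about coverings with few non-real branch points.

Put $W=\R[E]\oplus\R[E]$. Let $E$ act on $V=W\otimes_\R\C$ diagonally,
acting on $\C$ through $\ep$ by complex conjugation. Let $X$ be a smooth
projective real variety with function field $\C(V)^E$. Then $X_\C$ is
birational to $V/G$. Put
$$b_\C=|\Br X_\C|,\qquad b_\R=|\Br X/\operatorname{im}\Br\R|.$$

\begin{thm}\label{brauer}
Let $\tau$ be $T$-large and let $\HUR_{E,O}(F,\rho,\tau)$ be non-empty.
Then the number of its components is divisible by $b_\C$ if $F$ is
dividing, and by $b_\R$ if $F$ is non-dividing. For $O=G\setminus\{1\}$ it
is equal to $b_\C$ and to $b_\R$ respectively.
\end{thm}

Real morphisms of degree $d$ whose monodromy group is the symmetric group
$\Sigma_d$ correspond to $E=\Sigma_d\times\{\pm1\}$. For them we obtain a
real Clebsch--Hurwitz theorem with arbitrary branching.

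\begin{cor}\label{sym}
For each $d$ there is a constant $T$ such that a full real
$\Sigma_d$-covering of any real curve, having at least $T$ pairs of
non-real simple branch points, is determined up to deformation by $\rho$
and $\tau$.
\end{cor}

In general, the invariant of Theorem \ref{main} cannot be seen over $\C$.

\begin{cor}\label{complex}
Let $E=G\times\{\pm1\}$ and let $\tau$ be $T$-large. Then all coverings in
$\HUR_{E,O}(F,\rho,\tau)$ are deformation equivalent as complex
$G$-coverings of $F$.
\end{cor}

In Section \ref{sec1}, we classify the coverings of a compact surface,
possibly non-orientable, with a fixed restriction to the boundary. Section
\ref{sec2} contains the proofs of Theorem \ref{main} and Corollary
\ref{complex}. In Section \ref{sec3}, we relate $A(D,O)$ to Brauer groups
and prove Theorem \ref{brauer}. In Section \ref{sec4}, we prove Corollary
\ref{sym} and exhibit a group with $b_\C=1$ and $b_\R>1$.

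\section{Coverings of compact surfaces and their properties}\label{sec1}

\subsection{Definitions}
In this section $D$ is either $G$ or $E$, and $S$ is a compact connected
surface. It is oriented if $D=G$ and non-orientable if $D=E$. We choose
$c_i\in C_i$, and we denote the order of $c_i$ by $n_i$ and the standard
basis of $\Z^m$ by $e_1,\dots,e_m$.

By a {\it bundle} over a subset of $S$ we mean a principal $D$-bundle $P$
in which each point $y$ is continuously assigned a local orientation of $S$
at its image. We require that $d\in D$ multiply this orientation by
$\ep(d)$, and that for $D=G$ it be the given orientation. Isomorphisms must
respect the orientations. If $y$ lies near a puncture, then the small loop
which is positive for $y$ lifts to a path from $y$ to $gy$, where $g\in G$.
We call $g$ the {\it local monodromy} at $y$. The local monodromy at $dy$
is $d*g$.

Fix a bundle $P_\partial$ over $\partial S$. A {\it covering of type
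$\tau$} is a connected bundle $P$ over $S\setminus B$, identified with
$P_\partial$ over $\partial S$. Here $B\subset\Int S$ consists of $\tau_i$
points with local monodromy in $C_i$, for $i=1,\dots,m$. Let $H(S,\tau)$ be
the set of such coverings up to isomorphisms and isotopies of $S$, both
being the identity over $\partial S$. It is a finite set.

\subsection{The difference of two coverings}
We use a space of the kind considered in \cite{Br} and \cite{EVW}. Let $Z$
be obtained from the classifying space $BD$ by attaching $m$ two-cells
along loops representing $c_1,\dots,c_m$. Since $O$ generates $G$, we have
$\pi_1(Z)=D/G$. The pair $(Z,BD)$ gives an exact sequence
\begin{equation}\label{pair}
0\to H_2(D,\Z_\ep)\to H_2(Z,\Z_\ep)\to\Z^m .
\end{equation}
For both choices of $D$ we have $H_3(D/G,\Z_\ep)=0$. Hence the spectral
sequence of the universal covering of $Z$ gives an exact sequence
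\begin{equation}\label{hopf}
0\to(\pi_2(Z)\otimes\Z_\ep)_{D/G}\to H_2(Z,\Z_\ep)\to H_2(D/G,\Z_\ep).
\end{equation}

A {\it label} of a branch point with monodromy in $C_i$ is a small disc
around it, together with a point $y\in P$ over the boundary of the disc at
which the local monodromy is exactly $c_i$. A labelled covering defines a
map $u:S\to Z$. Outside the discs it is the classifying map of $P$, equal
on $\partial S$ to a fixed classifying map of $P_\partial$. On each disc it
is the characteristic map of the corresponding two-cell. The local system
$u^*\Z_\ep$ is identified with the orientation system of $S$.

Let $P$ and $P'$ be labelled coverings of the same type, with maps $u$ and
$u'$. Then $u_*[S]-u'_*[S]$ is a cycle. Denote its class in
$H_2(Z,\Z_\ep)$ by $\widetilde\delta(P,P')$. Its image in $\Z^m$ is zero,
so it lies in $H_2(D,\Z_\ep)$. It is represented there by the closed surface
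obtained from two copies of $S$ by removing the discs and gluing the
boundaries, together with the bundles, according to the labels (compare
\cite{S}). Its image in $H_2(D/G,\Z_\ep)$ is zero, because $u$ and $u'$
induce the same $D/G$-bundle relative to $\partial S$.

Replacing a label $y$ by $dy$, where $d*c_i=c_i$, alters the gluing along
one circle by an automorphism of the bundle over that circle. This adds to
$\widetilde\delta$ the class of the mapping torus of the automorphism,
which is $\pm t(c_i,d)$. As $d$ runs over the stabilizer of $c_i$, these
changes run over a subgroup, and for $i=1,\dots,m$ these subgroups generate
$K_O$. Therefore the image
$$\delta(P,P')\in A(D,O)$$
of $\widetilde\delta(P,P')$ depends only on the classes of $P$ and $P'$ in
$H(S,\tau)$. Clearly $\delta(P,P'')=\delta(P,P')+\delta(P',P'')$. We have
also proved

\begin{lem}\label{label}
If all $\tau_i$ are positive and $\delta(P,P')=0$, then the labels can be
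chosen so that $\widetilde\delta(P,P')=0$.
\end{lem}

\subsection{Stabilization}
Let $y\in P$ and $g\in C_i$. To insert the {\it block} $(y,g)$ means to add
$n_i$ branch points in a small disc around the image of $y$, each having
local monodromy $g$ when reached from $y$ along a radius. Since
$g^{n_i}=1$, the bundle does not change outside the disc. A block can be
dragged along any path in $S\setminus B$. This transports $y$ and does not
change the rest of the covering. The blocks $(y,g)$ and $(dy,d*g)$
coincide. As $P$ is connected, the class of the new covering is independent
of $y$ and of $g\in C_i$. We obtain commuting maps
$$s_i:H(S,\tau)\to H(S,\tau+n_ie_i).$$
For $k=(k_1,\dots,k_m)$ we write $s^k=s_1^{k_1}\cdots s_m^{k_m}$. The block
$(y,c_i)$, with its evident labels, adds to $u_*[S]$ a fixed spherical
class $\beta_i$. Hence
\begin{equation}\label{stab}
\delta(s_iP,s_iP')=\delta(P,P').
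\end{equation}

The next two lemmas adapt an argument of Conway and Parker
\cite[Appendix]{FV}.

\begin{lem}\label{extract}
Let $\tau_i>n_i|C_i|$, and let a disc $\Delta\subset\Int S$ contain all
branch points of $P$. Then, after an isotopy supported in $\Delta$, the
covering $P$ is obtained from a connected covering by inserting in $\Delta$
a block with monodromy in $C_i$.
\end{lem}

\begin{proof}
Consider the local monodromies along a geometric basis of
$\pi_1(\Delta\setminus B)$. Some $g\in C_i$ occurs among them at least
$n_i+1$ times. The Hurwitz moves $(h,g)\mapsto(g,g^{-1}hg)$ bring these
entries to the front without changing them. The first $n_i$ entries form a
block. Its removal does not change the monodromy group, since one entry
equal to $g$ remains.
\end{proof}

\begin{lem}\label{bij}
There is a constant $T(S,P_\partial)$ such that all maps $s_j$ are
bijective on $H(S,\tau)$ when all $\tau_i\geq T(S,P_\partial)$.
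\end{lem}

\begin{proof}
By Lemma \ref{extract}, the maps $s_j$ are surjective in the region where
$\tau_i\geq n_i|C_i|$ for all $i$. In each of the finitely many residue
classes modulo $(n_1,\dots,n_m)$, choose $\tau^0$ in this region with
$|H(S,\tau^0)|$ minimal. For every $\tau\geq\tau^0$ in the same residue
class, surjectivity and minimality give $|H(S,\tau)|=|H(S,\tau^0)|$.
\end{proof}

\begin{prop}\label{inj}
Let all $\tau_i$ be positive and let $\delta(P,P')=0$. Then $s^kP=s^kP'$
for some $k$.
\end{prop}

\begin{proof}
Choose labels as in Lemma \ref{label}. If $D=G$, then $Z$ is simply
connected. If $D=E$, then $u$ and $u'$ come with equivariant lifts from the
orientation covering of $S$ to the universal covering of $Z$, and these
lifts agree over $\partial S$. In both cases $u$ and $u'$ are homotopic on
the one-skeleton of $S$, relative to $\partial S$ and compatibly with the
orientations. The obstruction to a homotopy on all of $S$ lies in
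$$H^2(S,\partial S;\pi_2(Z))\simeq(\pi_2(Z)\otimes\Z_\ep)_{D/G},$$
where the isomorphism is Poincar\'e duality. Its image in $H_2(Z,\Z_\ep)$
is $\pm\widetilde\delta(P,P')=0$. By (\ref{hopf}), the obstruction
vanishes.

Choose a homotopy $S\times[0,1]\to Z$ which is transverse to the centres of
the $m$ attached cells. The preimage of the centres is a compact
one-dimensional submanifold $\Lambda\subset\Int S\times[0,1]$. The
complement of the centres retracts onto $BD$. So the complement of
$\Lambda$ carries a bundle which restricts to $P$ and $P'$ at the two ends.
We may assume that the projection $\Lambda\to[0,1]$ is a Morse function.

At a regular time, each point of $\Lambda$ has a label. The local monodromy
at this label is $c_i$ or $c_i^{-1}$, according as the map to the $i$-th
cell preserves or reverses the local orientation. We call the point
positive or negative accordingly. At times $0$ and $1$ all points are
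positive. At a critical time a positive and a negative point, with local
monodromies $g\in C_i$ and $g^{-1}$, appear or disappear together.

Replace each negative point by a small cluster of $n_i-1$ points, each with
local monodromy $c_i$. The bundle outside the cluster does not change.
Braids act trivially on a tuple of equal elements, so the replacement can
be carried along the arcs of $\Lambda$. A pair which appears or disappears
now becomes a block. From each point where a pair appears, draw a monotone
arc back to time $0$. From each point where a pair disappears, draw a
monotone arc forward to time $1$. Choose these arcs disjoint from each
other and from the rest of $\Lambda$, and carry the blocks along them.

The result is a deformation of $P$ with some blocks inserted into $P'$ with
some blocks inserted. Since $P$ and $P'$ have the same type, the numbers of
blocks of each kind at the two ends are equal.
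\end{proof}

\begin{prop}\label{surj}
Let $\tau_i\geq n_i|C_i|$ for all $i$, and let $P\in H(S,\tau)$. Then each
$x\in A(D,O)$ is equal to $\delta(P',P)$ for some $P'\in H(S,\tau)$.
\end{prop}

\begin{proof}
By (\ref{pair}) and (\ref{hopf}), $x$ is represented by an element of
$\pi_2(Z)$ whose image in $\Z^m$ is zero. Add this sphere to $u$ inside a
small disc, and make the new map transverse to the centres of the cells.
For each $i$, the disc acquires equally many positive and negative points,
say $k_i$ of each. Replace the negative points by clusters as above. Each
replacement adds the class $\beta_i$. We obtain a connected covering $Q$ of
type $\tau+\sum k_in_ie_i$ with $\delta(Q,s^kP)=x$. By Lemma \ref{extract},
$Q=s^kP'$ for some $P'\in H(S,\tau)$. It remains to apply (\ref{stab}).
\end{proof}

\subsection{Independence of the surface}
The constant in Lemma \ref{bij} depends on $S$. We remove this dependence by
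moving branch points around the surface, as is done in \cite{KK} for
oriented surfaces.

\begin{lem}\label{normal}
Let $\Delta\subset\Int S$ be a disc, and let $R$ be a bundle over
$S\setminus\Int\Delta$ extending $P_\partial$. If all $\tau_i\geq2|G|^2$,
then every covering of type $\tau$ can be deformed to a covering which
coincides with $R$ outside $\Delta$ and has monodromy group $G$ over
$\Delta$.
\end{lem}

\begin{proof}
Move all branch points into $\Delta$. Choose a graph
$$\Gamma=\partial S\cup a_1\cup\dots\cup a_r$$
whose complement is an open disc containing $\Delta$. Here the $a_j$ are
arcs with ends on $\partial S$ or, if $S$ is closed, loops with a common
vertex. The bundles $P$ and $R$ are identified over $\partial S$. If $S$ is
closed, identify them over the vertex. Parallel transport along $a_j$
respects the local orientations in both bundles, so the two transports
differ by an element $g_j\in G$.

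By Lemma \ref{extract}, we can extract a block with monodromy in any
prescribed orbit $C_i$. We can drag it to a position next to $a_j$ at which
its monodromy is any prescribed element $g\in C_i$. This changes none of
$g_1,\dots,g_r$. Now push one point of the block across $a_j$, and return
all its points to $\Delta$ inside $S\setminus\Gamma$. This multiplies $g_j$
by $g^{\pm1}$ and leaves the other $g_l$ unchanged. Since $O$ generates the
finite group $G$, by repeating the operation we make all $g_j$ trivial.
Then $P\simeq R$ outside $\Delta$.

Finally, extract $|C_i|$ blocks for each $i$. This is possible because
$\tau_i\geq2n_i|C_i|$. Drag them around and back into $\Delta$ so that their
monodromies run over $O$.
\end{proof}

\begin{thm}\label{surface}
There is a constant $T$, depending only on $E$, such that for all $D$, $O$,
$S$, $P_\partial$, every $T$-large type $\tau$ and every $P\in H(S,\tau)$,
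the map
$$H(S,\tau)\to A(D,O),\qquad P'\mapsto\delta(P',P),$$
is a bijection.
\end{thm}

\begin{proof}
Let $M$ be a disc if $D=G$ and a M\"obius band if $D=E$. There are finitely
many choices of $D$, of $O$ and of a bundle over $\partial M$. Let
$T\geq2|G|^2$ exceed the constants of Lemma \ref{bij} for $M$ and all these
choices. For $D=G$ we include all generating unions of conjugacy classes
$O$, since this section uses only the $D$-invariance of $O$.

Suppose first that all $\tau_i\geq T$. The map is surjective by Proposition
\ref{surj}. Let $\delta(P',P'')=0$. Choose embeddings
$\Delta\subset\Int M$ and $M\subset\Int S$. By Lemma \ref{normal}, we may
assume that $P'$ and $P''$ coincide outside $\Delta$ and are connected over
$M$. The difference of their restrictions to $M$ is again zero. By
Proposition \ref{inj} and Lemma \ref{bij}, these restrictions are equal in
$H(M,\tau)$. Hence $P'=P''$ in $H(S,\tau)$.

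In general, let $O'$ be the union of the orbits with $\tau_i\geq T$. Call a
branch point rare if its monodromy is not in $O'$. Let $\delta(P',P'')=0$,
and choose labels as in Lemma \ref{label}. By an isotopy we can make the
labelled discs of the rare points of $P'$ and $P''$ coincide, together with
their orientations. (If $S$ is non-orientable, the orientation of a disc is
reversed by moving it along a one-sided loop.) Let $S'$ be the complement
of the interiors of these discs. The labels identify the two bundles over
$\partial S'$, and the class $\widetilde\delta$ of the restrictions to $S'$
is represented by the same closed surface as before. So it is zero. The
first case, applied to $S'$ and $O'$, gives $P'=P''$. Surjectivity also
follows from the first case, since $A(D,O')\to A(D,O)$ is onto.
\end{proof}

Non-empty sets $H(S,\tau)$ with all $\tau_i$ arbitrarily large exist for
all $S$ and $P_\partial$. Indeed, extend $P_\partial$ over the graph
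$\Gamma$, and hence over $S\setminus\Int\Delta$. Write the monodromy along
$\partial\Delta$ as a product of elements of $O$, and insert blocks with
all monodromies from $O$.

\section{Proof of Theorem \ref{main}}\label{sec2}

Let $N$ be a closed $\sigma$-invariant tubular neighbourhood of $F(\R)$,
and put $S=(F\setminus\Int N)/\sigma$. If $F$ is dividing, we identify $S$
with the oriented surface $F_+\setminus\Int N$. Otherwise $S$ is
non-orientable and $F\setminus\Int N$ is its orientation covering. Fix a
representative $Y_\rho\to N$ of the real type $\rho$ having only real
branch points. It defines a bundle $P_\partial$ over $\partial S$, the local
orientations being given by the complex structure of $F$.

A covering of $S$ can be glued to $Y_\rho$; in the dividing case we first
induce it from $G$ to $E$. By the Riemann existence theorem, the result is
a full $E$-covering of $F$. We obtain a map
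\begin{equation}\label{glue}
H(S,\tau)\to\pi_0(\HUR_{E,O}(F,\rho,\tau)).
\end{equation}
It is surjective by the definition of the real type.

A {\it symmetry} $\gamma$ of $\rho$ is a $\sigma$-equivariant isotopy $h_t$
of $N$ with $h_0=\mathrm{id}$, together with an $E$-equivariant
automorphism of $Y_\rho$ covering $h_1$. Restricted to the boundary of $N$,
it gives a bundle over the union of tori $\partial S\times S^1$, with
monodromy in $G$. Let $\theta(\gamma)\in A(D,O)$ be the class of this
bundle. It is a sum of classes $t(g,g')$ with $g,g'\in G$, one for each
component of $\partial S$. We define $A_\rho$ as the subgroup generated by
all $\theta(\gamma)$.

A symmetry can be applied to any $P\in H(S,\tau)$. Namely, extend $h_t$ to
an equivariant isotopy of $F$, move the covering by it, and use the given
automorphism to identify the result with $Y_\rho$ over $N$. The covering
$\gamma P$ so obtained has the same image under (\ref{glue}) as $P$. The
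isotopy gives a homotopy between the two maps $S\to Z$ whose restriction to
$\partial S$ represents $\theta(\gamma)$. Hence
$$\delta(\gamma P,P)=\pm\theta(\gamma).$$

Conversely, let the images of $P$ and $P'$ be joined by a path in the
Hurwitz space. Along this path the non-real branch points stay at a
positive distance from $F(\R)$, so we may push them out of $N$ without
changing the ends of the path. The path is then induced by an equivariant
isotopy of $F$ which preserves $N$. Its restriction to $N$ defines a
symmetry $\gamma$ with $\delta(P',P)=\pm\theta(\gamma)$.

Thus, under the bijection of Theorem \ref{surface}, the fibres of
(\ref{glue}) are the cosets of $A_\rho$. \qed

\begin{proof}[Proof of Corollary \ref{complex}]
Let $Y$ and $Y'$ be obtained by gluing $P$ and $P'$ to $Y_\rho$. A pair of
conjugate branch points with monodromy in $C_i$ contributes the conjugacy
classes of $c_i$ and $c_i^{-1}$. Hence $Y$ and $Y'$ have the same type as
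$G$-coverings of the closed oriented surface $F$, and this type is
$T$-large. By Theorem \ref{surface}, it is enough to show that their
difference is zero.

Let $S''$ be the closed surface representing $\widetilde\delta(P,P')$. In
the difference of $Y$ and $Y'$ the parts over $N$ cancel, and what remains
is the orientation covering of $S''$. Since $E=G\times\{\pm1\}$, the
$G$-bundle on it is pulled back from $S''$. The deck transformation reverses
the orientation and $H_2(S'',\Z)$ is torsion-free. So the fundamental class
of the orientation covering maps to zero in $H_2(S'',\Z)$, and hence in
$H_2(G,\Z)$.
\end{proof}

\section{Cohomological description of the number of components}\label{sec3}

Let $\mu\subset\C^*$ be the group of roots of unity, on which $E$ acts
through $\ep$. Since $\mu\simeq\operatorname{Hom}(\Z_\ep,\Q/\Z)$ and
$\C^*/\mu$ is uniquely divisible, we have
$$H^2(E,\C^*)=H^2(E,\mu)\simeq\operatorname{Hom}(H_2(E,\Z_\ep),\Q/\Z).$$
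The following statement is a real form of Bogomolov's formula \cite{B}.
Formulas of this kind over non-closed fields are due to Colliot-Th\'el\`ene
\cite{CT} and Lucchini Arteche \cite{LA}. We prove the version that we
need.

\begin{prop}\label{br}
The group $\Br X$ is the subgroup of $H^2(E,\mu)$ consisting of the classes
which vanish on all $t(c,d)$.
\end{prop}

\begin{proof}
Let $V^0\subset V$ be the open set on which $G$ acts freely. Its complement
has codimension at least two, so $\operatorname{Pic}V^0=0$ and the invertible
functions on $V^0$ are constant. The map $V^0\to U=V^0/E$ is an \'etale
Galois covering of schemes over $\R$. Since $\Br X$ is a birational
invariant, we may assume that $U$ is open in $X$. The Hochschild--Serre
spectral sequence gives
$$\ker[\Br U\to\Br V^0]=H^2(E,\C^*).$$
An element of $\Br X$ becomes an unramified class of the rational field
$\C(V)$, and such a class is zero. Hence $\Br X\subset H^2(E,\mu)$.

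We recall how residues are computed (see \cite[\S1.4]{CTS}). Let
$L=\kappa((z))$, where $\kappa\supset\R$. The absolute Galois group of $L$
is $\widehat\Z(1)\rtimes\Gal(\kappa)$, and $s\in\Gal(\kappa)$ acts on
$\widehat\Z(1)$ by a sign. Up to sign, the residue map is the
Hochschild--Serre map
$$H^2(L,\mu)\to H^1\bigl(\kappa,\operatorname{Hom}(\widehat\Z(1),\mu)\bigr)
=\operatorname{Hom}(\Gal(\kappa),\Q/\Z).$$
Let $\varphi:\Gal(L)\to E$ be a homomorphism compatible with the actions on
$\C$. Let $c$ be the image of a generator of $\widehat\Z(1)$, and let
$d=\varphi(s)$. Then $c\in G$ and $d*c=c$. Pulling the spectral sequence
back to the group $\Z\rtimes\Z$ defined by this generator and $s$, we see
that for $\alpha\in H^2(E,\mu)$ the residue of $\varphi^*\alpha$ vanishes at
$s$ if and only if $\alpha(t(c,d))=0$.

Suppose that $\alpha$ vanishes on all $t(c,d)$. Applying this remark to the
completions of $\R(X)$ at the divisors of $X$, we find that all residues of
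$\alpha$ are zero. By purity, $\alpha\in\Br X$.

Conversely, let $\alpha\in\Br X$ and $d*c=c$. Put
$\kappa=\C(V)^{\langle d\rangle}$. The epimorphism
$\Gal(\kappa)\to\langle d\rangle$ extends to a homomorphism
$\varphi:\Gal(L)\to E$ which sends a generator of $\widehat\Z(1)$ to $c$.
Let $\Gal(L)$ act on $W\otimes_\R\overline L$ diagonally, acting on $W$
through $\varphi$. By Galois descent the invariant vectors form an
$L$-structure on this space, so they are Zariski dense. An invariant vector
with trivial stabilizer in $G$ defines a point of $U(L)$ at which $\alpha$
takes the value $\varphi^*\alpha$. Since $X$ is projective, this point
extends to $\kappa[[z]]$. Hence $\varphi^*\alpha$ has zero residue, and
$\alpha(t(c,d))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
The image of $\Br\R=H^2(E/G,\mu)$ in $H^2(E,\mu)$ consists of the characters
which factor through $H_2(E/G,\Z_\ep)$. Also $t(1,d)=0$. So Proposition
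\ref{br} shows that $\Br X/\operatorname{im}\Br\R$ is dual to
$A(E,G\setminus\{1\})$. The same argument over $\C$ gives Bogomolov's
formula, according to which $\Br X_\C$ is dual to $A(G,G\setminus\{1\})$.
The epimorphism $A(D,O)\to A(D,G\setminus\{1\})$ kills the classes of all
tori, and hence it kills $A_\rho$. The result now follows from Theorem
\ref{main}.
\end{proof}

\section{Symmetric groups and an example with $b_\R>b_\C$}\label{sec4}

In this section $E=G\times\{\pm1\}$. The homology of $\{\pm1\}$ with
coefficients in $\Z_\ep$ is $\Z/2$ in even degrees and zero in odd degrees.
By the K\"unneth formula, projection to $G$ and reduction modulo $2$ give an
isomorphism
$$\ker\bigl[H_2(E,\Z_\ep)\to H_2(E/G,\Z_\ep)\bigr]\simeq H_2(G,\Z/2).$$
Thus $A(E,O)$ is the quotient of $H_2(G,\Z/2)$ by the classes of the tori and
the Klein bottles given by the pairs $(c,g)\in O\times G$ with
$gcg^{-1}=c^{\pm1}$. In the exact sequence
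\begin{equation}\label{uct}
0\to H_2(G,\Z)/2\to H_2(G,\Z/2)\xrightarrow{\ \partial\ }H_1(G,\Z)[2]\to0,
\end{equation}
the map $\partial$ kills the classes of tori. It sends the class of the Klein
bottle $(c,g)$ to the class of $c$, since $x$ is the only element of order
two in the first homology group of the Klein bottle.

\begin{proof}[Proof of Corollary \ref{sym}]
Let $O$ be the union of the classes of the non-real local monodromies. The
transpositions generate $\Sigma_d$, so $\tau$ is $T$-large. By Schur's
theorem, $H_2(\Sigma_d,\Z)$ is trivial for $d\leq3$. For $d\geq4$ it has
order two and is generated by $t((1\,2),(3\,4))$, because the lifts of
disjoint transpositions to a Schur cover do not commute. Hence $A(G,O)=0$.
The group $H_1(\Sigma_d,\Z)$ is generated by a transposition, which is equal
to its inverse. By (\ref{uct}), we also have $A(E,O)=0$. It remains to apply
Theorem \ref{main}.
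\end{proof}

\begin{prop}\label{ex}
For the group
$$G=\langle a,b\mid a^{16}=b^4=1,\ bab^{-1}=a^5\rangle$$
of order $64$ we have $b_\C=1$ and $b_\R>1$.
\end{prop}

\begin{proof}
The group $G$ has an abelian normal subgroup with cyclic quotient. For such
groups $b_\C=1$ by \cite[Lemma 4.9]{B}.

We have $H_1(G,\Z)=\Z/4\times\Z/4$, with basis the classes of $a$ and $b$.
Suppose that $c=a^ib^j$ is conjugate to $c^{-1}$. Then $i$ and $j$ are even,
and $c^2=a^{i(1+5^j)}$ with $1+5^j\equiv2\pmod8$. If $i\equiv2\pmod4$, then
$c^2$ generates the central subgroup $\langle a^4\rangle$ of order four, so
it is not conjugate to its inverse. Hence $4$ divides $i$, and the class of
$c$ lies in the subgroup generated by the class of $b^2$. This subgroup does
not contain the class of $a^2$, which has order two. By (\ref{uct}),
$A(E,G\setminus\{1\})\neq0$.
\end{proof}

For this group, take $O=G\setminus\{1\}$ and a $T$-large type. Then every
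non-empty real Hurwitz space over a dividing curve is connected. Over a
non-dividing curve every such space is disconnected, although by Corollary
\ref{complex} it lies in a single component of the complex Hurwitz space.

\begin{thebibliography}{99}

\bibitem{B} F.\,A. Bogomolov, {\it The Brauer group of quotient spaces by
linear group actions}, Math. USSR-Izv. {\bf 30} (1988), 455--485.

\bibitem{BK} F.\,A. Bogomolov and Vik.\,S. Kulikov, {\it The ambiguity index
of an equipped finite group}, Eur. J. Math. {\bf 1} (2015), 260--278.

\bibitem{Br} N. Brand, {\it Classifying spaces for branched coverings},
Indiana Univ. Math. J. {\bf 29} (1980), 229--248.

\bibitem{CLP} F. Catanese, M. L\"onne and F. Perroni, {\it Genus
stabilization for the components of moduli spaces of curves with
symmetries}, Algebr. Geom. {\bf 3} (2016), 23--49.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, {\it Groupe de Brauer non ramifi\'e de
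quotients par un groupe fini}, Proc. Amer. Math. Soc. {\bf 142} (2014),
1457--1469.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A.\,N. Skorobogatov, {\it The
Brauer--Grothendieck group}, Springer, 2021.

\bibitem{Co} A.\,F. Costa, {\it Note on the classification of the orientation
reversing homeomorphisms of finite order of surfaces}, arXiv:2006.03904.

\bibitem{DF} P. D\`ebes and M. Fried, {\it Rigidity and real residue class
fields}, Acta Arith. {\bf 56} (1990), 291--323.

\bibitem{Du} D. Dugger, {\it Involutions on surfaces}, arXiv:1612.08489.

\bibitem{DT} N. Dunfield and W. Thurston, {\it Finite covers of random
3-manifolds}, Invent. Math. {\bf 166} (2006), 457--521.

\bibitem{EVW} J. Ellenberg, A. Venkatesh and C. Westerland, {\it Homological
stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function
fields, II}, arXiv:1212.0923v1.

\bibitem{FV} M. Fried and H. V\"olklein, {\it The inverse Galois problem and
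rational points on moduli spaces}, Math. Ann. {\bf 290} (1991), 771--800.

\bibitem{GK} D. Gabai and W. Kazez, {\it The classification of maps of
nonorientable surfaces}, Math. Ann. {\bf 281} (1988), 687--702.

\bibitem{KK} Vik.\,S. Kulikov and V.\,M. Kharlamov, {\it Covering
semigroups}, Izv. Math. {\bf 77} (2013), 594--626.

\bibitem{LA} G. Lucchini Arteche, {\it The unramified Brauer group of
homogeneous spaces with finite stabilizer}, Trans. Amer. Math. Soc.
{\bf 372} (2019), 5393--5408.

\bibitem{N} S.\,M. Natanzon, {\it Moduli of Riemann surfaces, real algebraic
curves, and their superanalogs}, Amer. Math. Soc., 2004.

\bibitem{NSV} S. Natanzon, B. Shapiro and A. Vainshtein, {\it Topological
classification of generic real rational functions}, J. Knot Theory
Ramifications {\bf 11} (2002), 1063--1075.

\bibitem{S} E. Samperton, {\it Schur-type invariants of branched $G$-covers of
surfaces}, Contemp. Math. {\bf 747} (2020), 173--197.

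\bibitem{W} M.\,M. Wood, {\it An algebraic lifting invariant of Ellenberg,
Venkatesh, and Westerland}, Res. Math. Sci. {\bf 8} (2021), Paper 21.

\end{thebibliography}

\end{document}
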